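\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Newt}{Newt}
\newcommand{\Z}{\mathbb Z}
\title{\bf The gonality sequence of curves on a toric surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend Max Noether's theorem on linear series on plane curves to arbitrary toric surfaces. For every smooth curve on a toric surface whose genus exceeds an absolute constant, and for every $r$, we determine the least degree of a linear series of dimension $r$. It is given by the largest sumsets among the interior lattice points of the Newton polygon. The only exceptions come from doubles of triangles with primitive edges, and concern a single value of $r$. They show that the gonality sequence, unlike the gonality, can vary among the smooth members of a linear system on a toric surface.
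\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of any characteristic. Curves and toric surfaces are smooth, irreducible and projective. The {\it gonality sequence} of a curve $C$ of genus $g$ is
$$d_r(C)=\min\{d\mid C\ \text{has a}\ g^r_d\}\qquad(r\ge1).$$
Its first term is the gonality, and $d_r(C)=g+r$ for $r\ge g$. The sequence records exactly which Brill--Noether loci $W^r_d(C)$ are non-empty, so it also determines the Clifford index. It has been computed for few classes of curves (cf.\ \cite{LM}). The classical case is that of plane curves.

\begin{theorem}[M.~Noether; see \cite{Ci,Ha}]\label{noether}
Let $C$ be a plane curve of degree $d$ and let $r<g$. If $l$ is the least integer with $l(l+3)/2\ge r$, then $d_r(C)=ld-l(l+3)/2+r$.
\end{theorem}

To pass to toric surfaces we need some terminology. A {\it polygon} is the convex hull of a non-empty finite subset of $\Z^2$; points and segments are allowed. We write $\sharp P$ for the number of lattice points of a polygon $P$, $\lw(P)$ for its lattice width, and $P^\circ$ for the convex hull of its interior lattice points. The space of Laurent polynomials with exponents in $P$ is denoted by $k[P]$, and $\cong$ means affine unimodular equivalence. Put
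$$\Sigma=\conv\{(0,0),(1,0),(0,1)\},\qquad\Upsilon=\conv\{(1,0),(0,1),(-1,-1)\}.$$
For a curve $C$ of genus $g\ge2$ on a toric surface, let $f$ be its equation on the torus, $\Delta=\Newt(f)$ its Newton polygon, and $I=\Delta^\circ$. Then $g=\sharp I$. The gonality was found by Kawaguchi, whose result was completed by Castryck and Cools.

\begin{theorem}[\cite{Ka,CC}]\label{kawaguchi}
In characteristic zero, $d_1(C)=\lw(I)+2$, unless $I\cong\Upsilon$, in which case $d_1(C)=3$.
\end{theorem}

Much less is known for $r\ge2$. The gonality sequence of curves on $\mathbb P^1\times\mathbb P^1$ is computed in \cite{CDJP}, and the Brill--Noether theory of general curves on Hirzebruch surfaces is developed in \cite{LV}. For wider classes of surfaces, \cite{GK} bounds the dimensions of Brill--Noether loci in terms of Lazarsfeld--Mukai bundles. Our aim is a formula for all $r$, on every toric surface, with no generality assumption on the curve.

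Call a pair $(a,b)$ of positive integers {\it admissible} if there are polygons $A$ and $B$ with $\sharp A\ge a$, $\sharp B\ge b$ and $A+B\subset I$. Put
$$\delta_r(I)=g+r-\max\{b\mid b=0\ \text{or}\ (r+1,b)\ \text{is admissible}\}.$$
We call $I$ {\it exceptional} if, after a translation, $I=(2T)^\circ$ for a triangle $T$ whose only boundary lattice points are its vertices. In this case $g=4\,\sharp T^\circ$, the triangle is determined by $I$, and $\Delta\subset2T$ (see Section \ref{exc}). If $m_1,m_2,m_3$ are the monomials at the vertices of $T$, there is therefore a unique quadratic form $Q$ with
$$f-Q(m_1,m_2,m_3)\in k[I].$$

\begin{theorem}\label{main}
There is an absolute constant $g_0$ such that the following hold for every curve $C$ of genus $g\ge g_0$ on a toric surface and every $r\ge1$.
\begin{itemize}
\item[{\rm(i)}] If $I$ is not exceptional, or if $r\ne g/4$, then $d_r(C)=\delta_r(I)$.
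\item[{\rm(ii)}] If $I=(2T)^\circ$ is exceptional and $r=g/4$, then $\delta_r(I)=g$ and
$$d_r(C)=\begin{cases}g-1&\text{if $\dim T^\circ\le1$ or $Q$ is reducible,}\\ g&\text{otherwise.}\end{cases}$$
\end{itemize}
\end{theorem}

Thus, outside case (ii), no line bundle on $C$ is more special than those generated by monomials. The condition $g\ge g_0$ excludes only finitely many polygons $I$ up to equivalence. Our $g_0$ is effective but very large, and we do not know whether it is needed. It is not used for $r=1$, so we also obtain the gonality in every genus and every characteristic. The curves of genus four in Theorem \ref{kawaguchi} correspond to $T=\Upsilon$, and turn out to be the first members of an infinite family. In that family the answer can depend on the coefficients of $f$, in the spirit of the Donagi--Morrison example on K3 surfaces \cite{DM}.

\begin{corollary}\label{const}
The smooth curves of genus $g\ge g_0$ in a linear system on a toric surface all have the same gonality sequence, unless $I=(2T)^\circ$ is exceptional and $\dim T^\circ=2$. For each such $T$ with $4\,\sharp T^\circ\ge g_0$, both values in Theorem \ref{main} {\rm(ii)} occur in the linear system defined by $2T$.
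\end{corollary}

The proof starts from the multiplication map $H^0(L)\otimes H^0(K_C-L)\to H^0(K_C)=k[I]$, viewed as a matrix over $k(x,y)$. If this matrix has rank $j$, its minors give polygons $A$ and $B$ whose sum lies in the $j$-th interior hull of $\Delta$. Each of them lacks at most $j-1$ of the required lattice points, and the work lies in recovering these from the $j-1$ unused layers of $I$. Dividing minors by powers of $f$ is a device that goes back to Dixon \cite{Di}. Producing line bundles on the surface as determinants is an idea of Green and Lazarsfeld \cite{GL}. For iterated interior hulls and adjunction, see \cite{HS}.

Section \ref{pre} fixes notation, and Section \ref{low} contains the estimates on polygons. In Section \ref{proof} we prove the key statement, Proposition \ref{key}, and deduce Theorem \ref{main} (i). Part (ii) is proved in Section \ref{exc}, and Corollary \ref{const} in Section \ref{app}.

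\section{Toric surfaces and interior hulls}\label{pre}

Our reference for toric geometry is \cite{CLS}. The cohomology of invariant divisors on a toric surface is combinatorial, and its dimensions do not depend on $k$.

For a polygon $P$, let $|P|$ be its lattice perimeter (twice the lattice length, for a segment), and let $h_P(\nu)=\max\langle\nu,P\rangle$. Let $A.B$ be the mixed area, normalized so that $P^2$ is twice the area. Pick's formula gives
\begin{equation}\label{pick}
\sharp P=1+\tfrac12(P^2+|P|),\qquad\sharp(A+B)=\sharp A+\sharp B+A.B-1.
\end{equation}
Put $P\ominus B=\conv\{m\in\Z^2\mid m+B\subset P\}$. A {\it unit segment} is a polygon $\Phi$ with $\sharp\Phi=2$. Exactly $\Phi.P+1$ lattice lines parallel to $\Phi$ meet $P$. Hence $\lw(P)=\min_\Phi\Phi.P$, and
\begin{equation}\label{rows}
\sharp(P\ominus l\Phi)\ge\sharp P-l(\Phi.P+1).
\end{equation}
Horizontal lattice lines are called {\it rows}.

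\begin{fact}\label{fact}
\begin{itemize}
\item[{\rm(i)}] $P^2\ge\frac34\lw(P)^2$. In particular $\sharp P\ge\frac38\lw(P)^2+\frac52$ if $\dim P=2$.
\item[{\rm(ii)}] A polygon containing no sum of two unit segments is a point, a unit segment, or equivalent to $\Sigma$ or $\Upsilon$.
\item[{\rm(iii)}] A lattice triangle whose base is a unit segment in row $0$ and whose apex lies above that row contains a lattice point of row $1$.
\end{itemize}
\end{fact}

Part (i) is due to Fejes T\'oth and Makai \cite{FM}; see also \cite[Proposition 3.7]{Ka}. For (ii), two of any five lattice points are congruent modulo $2$, and polygons with at most four lattice points are easily listed. For (iii), the interval $[p/h,(p+h-1)/h]$ contains an integer.

Let $X$ be a toric surface with invariant curves $D_\nu$, indexed by the primitive generators of the rays, and put $\partial=\sum D_\nu=-K_X$. Divisors are taken to be invariant. The sections of $\sum a_\nu D_\nu$ are spanned by the monomials $m$ with $\langle\nu,m\rangle\le a_\nu$ for all $\nu$. We say that $P$ {\it lives on} $X$ if the fan of $X$ refines the normal fan of $P$. We then identify $P$ with the nef divisor $\sum h_P(\nu)D_\nu$, so that $\chi(P)=h^0(P)=\sharp P$ and $\partial.P=|P|$.

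If a divisor $D$ has a section, then $h^2(D)=0$, so $h^0(D)\ge\chi(D)$, and the moving part of $D$ is nef. Consequently, if $P$ lives on $X$, so does every non-empty $P\ominus B$. Also, if $D$ and $D'$ have sections and $D+D'\le I$, then $(h^0(D),h^0(D'))$ is admissible.

Suppose $P^\circ\ne\emptyset$, and let $X_P$ be the minimal toric surface on which $P$ lives. Then $K_{X_P}+P$ is nef, and so equals $P^\circ$. Indeed, it has a section, and a curve meeting it negatively would be a $(-1)$-curve orthogonal to $P$.

Put $\Delta_0=\Delta$ and $\Delta_{i+1}=\Delta_i^\circ$, so that $\Delta_1=I$. As long as $\Delta_{i+1}\ne\emptyset$, put $X_i=X_{\Delta_i}$. We obtain morphisms $X_0\to X_1\to\cdots$. Let $\partial_i$ denote the boundary of $X_i$ or its pull-back, and put $e_i=\partial_i^2\le9$ and $n_i=|\Delta_i|$. Then
$$\Delta_i=\Delta_{i+1}+\partial_i,\qquad n_i=n_{i+1}+e_i.$$
On the rays of $X_i$ we have $h_{\Delta_{i+1}}=h_\Delta-i-1$. By induction, for any polygon $P$,
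\begin{equation}\label{deep}
h_P(\nu)\le h_\Delta(\nu)-i\ \text{ for all primitive }\nu\quad\Longrightarrow\quad P\subset\Delta_i.
\end{equation}
The push-forward $\Delta_{i+1}+(i+1)\partial_i$ of $\Delta$ to $X_i$ is nef. Moreover $\partial_i.D_\nu\ge1$ whenever $\nu$ is a vertex of the convex hull of the ray generators, which happens at least three times. Summing the degrees on all $D_\nu$ gives
\begin{equation}\label{three}
n_{i+1}+(i+1)e_i\ge3(i+1).
\end{equation}
If equality holds for $i=1$, then $\Delta_2+2\partial_1$ is a triangle $2T$ with edges of length two. In that case $I$ is exceptional and $\Delta_2=2T^\circ$.

Finally, let $D$ be a divisor on $X_{i-1}$, let $\Lambda\subset\{1,\dots,i-1\}$, and put $\partial_\Lambda=\sum_{l\in\Lambda}\partial_l$. Since $\partial_l.\partial_{l'}=e_{\max(l,l')}$, the Riemann--Roch theorem gives
\begin{equation}\label{gain}
\chi(D+\partial_\Lambda)-\chi(D)=\sum_{l\in\Lambda}\Big(\partial.D+\sum_{l'\in\Lambda,\ l'\ge l}e_{l'}\Big).
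\end{equation}
We call this the {\it gain} of $D$ from $\partial_\Lambda$. An arbitrary polygon $P$, regarded on a blow-up of $X_1$, gains at least $|P|+e_1$ from $\partial_1$, because $\partial_1\ge\partial$ there.

\section{Lower bounds for numbers of lattice points}\label{low}

Put $\psi(P)=\sharp P-\lw(P)$. By (\ref{rows}), some $P\ominus\Phi$ has at least $\psi(P)-1$ lattice points.

\begin{lemma}\label{psi}
\begin{itemize}
\item[{\rm(i)}] If $P$ lives on $X\ne\mathbb P^2$, then $\lw(P)=\Phi.P$ for a unit segment $\Phi$ living on $X$.
\item[{\rm(ii)}] If $P\subset P'$, then $\psi(P)\le\psi(P')$.
\item[{\rm(iii)}] If $\sharp B_1,\sharp B_2\ge2$, then $\psi(B_1+B_2)\ge\sharp B_1+\sharp B_2-3$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a unit segment $\Phi$, let $\overline\Phi$ be the polygon of the nef divisor $\sum h_\Phi(\nu)D_\nu$. Then $\overline\Phi.P=\Phi.P$. Choose $\Phi$ computing $\lw(P)$ with $\sharp\overline\Phi$ minimal. Every unit segment in $\overline\Phi$ also computes $\lw(P)$. If $\Phi'+\Phi''\subset\overline\Phi$, then $\overline{\Phi'}+\Phi''\subset\overline\Phi$, contrary to minimality. So $\overline\Phi$ equals $\Phi$ or is equivalent to $\Sigma$ or $\Upsilon$. For $\Sigma$, one of its edges lives on $X$, since $X\neq\mathbb P^2$. For $\Upsilon$, the segments joining the centre to the vertices live on $X_\Upsilon$, and hence on $X$.

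(ii) We may assume that $P'$ has just one more lattice point $z$, and must show $\lw(P')\le\lw(P)+1$. If $\dim P\le1$, this follows from Fact \ref{fact} (iii). Otherwise the same fact gives $\langle\nu,z\rangle\le h_P(\nu)+1$ for each edge normal $\nu$ of $P$. This settles the case $X_P=\mathbb P^2$. The inequality extends to all rays of $X_P$, whose generators lie in the triangles spanned by $0$ and two adjacent edge normals. If $X_P\neq\mathbb P^2$, then by (i) the width is attained on two rays $\pm\nu$ of $X_P$, and $z$ exceeds $h_P$ on at most one of them.

(iii) By (\ref{pick}) we need $\lw(B_1+B_2)\le B_1.B_2+2$. If one summand, say $B_2$, is as in Fact \ref{fact} (ii), it contains a unit segment $\Phi$ with $\Phi.B_2\le2$, and $\Phi.B_1\le B_1.B_2$. Otherwise we may assume $B_2^2\le B_1.B_2$ by the Hodge index theorem. Then $2\lw(B_1+B_2)\le B_2.(B_1+B_2)\le2B_1.B_2$.
\end{proof}

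\begin{lemma}\label{arcs}
Let $\Gamma$ and $\Gamma'$ be two-dimensional polygons. Unless they are translates of one triangle with primitive edges, there are boundary lattice points $z$ of $\Gamma$ and $z'$ of $\Gamma'$ such that $z+z'$ is interior to $\Gamma+\Gamma'$.
\end{lemma}

\begin{proof}
Let $J(z)$ be the closed arc of directions that are maximized at $z$. Then $z+z'$ is interior if and only if $J(z)\cap J(z')=\emptyset$. Suppose that this never happens. Count the edge normals of $\Gamma'$ with multiplicity equal to the edge length. If $J(z)$ missed two of them, it would miss the arc $J(z')$ between two consecutive ones. So each $J(z)$ contains at least $|\Gamma'|-1$ of them. In particular no $J(z)$ is a point, so the edges of $\Gamma$ are primitive. A direction lies in two arcs $J(z)$ if it is an edge normal of $\Gamma$, and in one otherwise. Hence $|\Gamma|(|\Gamma'|-1)\le2|\Gamma'|$. This forces $|\Gamma|=|\Gamma'|=3$, with the same edge normals.
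\end{proof}

In the next two lemmas $P=\Delta_i\neq\emptyset$ with $i\ge2$, and we work on $X_{i-1}$. A pair $(A,B)$ is {\it maximal in} $P$ if $A=P\ominus B$ and $B=P\ominus A$. The {\it closure} of $A$ is $\widehat A=P\ominus(P\ominus A)$. If $A+B\subset P$, then $\widehat A+\widehat B\subset P$, and the pairs $(\widehat A,P\ominus A)$ and $(P\ominus B,\widehat B)$ are maximal.

\begin{lemma}\label{max}
If $(A,B)$ is maximal in $P$, then $\partial.D=0$ for every component $D$ of $N=P-A-B$. In particular $|A|+|B|=n_i$.
\end{lemma}

\begin{proof}
We have $\chi(A+N)\le h^0(A+N)=\chi(A)$, and likewise $\chi(B+N)\le\chi(B)$. By Riemann--Roch, the sum of these inequalities reads $(P+\partial).N\le0$. Since $P$ and $P+2\partial$ are nef, both are orthogonal to every component of $N$.
\end{proof}

The next lemma is an intermediate value theorem for perimeters.

\begin{lemma}\label{ivt}
Suppose that $A+B\subset P$, $|\widehat A|<\theta$ and $|\widehat B|<n_i-\theta$ for a real number $\theta$. Then there are divisors $D,D'$ with sections such that $D+D'\le P$ and
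$$\chi(D)\ge\sharp A,\quad\chi(D')\ge\sharp B,\quad\partial.D\ge\theta,\quad\partial.D'\ge n_i-\theta-4.$$
\end{lemma}

\begin{proof}
Among the pairs that satisfy the hypotheses and have at least $\sharp A$ and $\sharp B$ lattice points, take one with the largest total, and call it $(A,B)$. Then $A=\widehat A$ and $B=\widehat B$. Put $N=P-A-B\ge0$.

If $h^0(N)\ge5$, then $A+\Phi+B+\Phi'\subset P$ for some unit segments $\Phi,\Phi'$. By the choice of $(A,B)$, the closures of $A+\Phi$ and $B+\Phi'$ have perimeters at least $\theta$ and $n_i-\theta$. They serve as $D$ and $D'$.

Suppose $h^0(N)\le4$, and let $R_1,\dots,R_c$ be the connected components of $N_{\rm red}$. Then
$$\partial.R_l=\chi(R_l)-p_a(R_l)\le h^0(N)\le4,$$
where $\chi(R_l)=\chi(\mathcal O(R_l))$ as before. The divisors $N_A=(P\ominus B)-A$ and $N_B=(P\ominus A)-B$ lie between $0$ and $N$. By Lemma \ref{max}, they agree with $N$ along every curve not orthogonal to $\partial$. For $\tau\in[0,1]^c$, let $\tau N_A$ be obtained by multiplying the part of $N_A$ on $R_l$ by $\tau_l$, and put
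$$D_\tau=\lfloor A+\tau N_A\rfloor,\qquad D'_\tau=\lfloor B+(1-\tau)N_B\rfloor.$$
Then $D_\tau+D'_\tau\le P$. As the $R_l$ are disjoint, the divisors inside the brackets are nef. Demazure vanishing \cite[Theorem 9.3.5]{CLS} says that the round-down of a nef invariant $\mathbb Q$-divisor has no higher cohomology. So $\chi(D_\tau)\ge\sharp A$ and $\chi(D'_\tau)\ge\sharp B$.

Move $\tau$ from $(0,\dots,0)$ to $(1,\dots,1)$, one coordinate at a time. The number $\partial.D_\tau$ starts at $|A|<\theta$ and ends at $n_i-|B|>\theta$. Let $\tau$ be the first point with $\partial.D_\tau\ge\theta$, and let $\tau'$ be slightly earlier. Then $D'_{\tau'}=D'_\tau$, and $\partial.(D_{\tau'}+D'_{\tau'})=n_i-\partial.R_l$, where $l$ is the moving coordinate. Hence $\partial.D'_\tau\ge n_i-\theta-4$.
\end{proof}

The constant $g_0$ comes from the following lemma.

\begin{lemma}\label{growth}
There is a constant $g_0$ with the following property. Let $g\ge g_0$, $\max\{3,j/2\}\le i\le j$, $\Delta_i\ne\emptyset$ and $n=n_i$. Then there are disjoint sets $\Lambda,\Lambda'\subset\{1,\dots,i-1\}$ such that a divisor $D$ on $X_{i-1}$ gains at least $9j$ from $\partial_\Lambda$ if $\partial.D\ge2n/5$, and at least $9j$ from $\partial_{\Lambda'}$ if $\partial.D\ge3n/5-4$. If $j=3$, we can take $\Lambda=\{2\}$, and we have $n_1\ge100$.
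\end{lemma}

\begin{proof}
If $n\ge135j$, take $\Lambda=\{i-1\}$ and $\Lambda'=\{i-2\}$. By (\ref{three}), $e_{i-1}\ge-n/3$ and $e_{i-2}\ge3-(n+9)/2$. So the gains are at least $n/15$ and $n/10-6$, which suffices. For $j=3$, (\ref{three}) also gives $n_1\ge n_2/2\ge n/3\geq100$.

Next put $m=\lfloor i/20\rfloor$, assume $m\geq 1$, and divide $\{i-2m,\dots,i-1\}$ into two sets of size $m$. For $l$ in this range, $n_{l+1}\le n+18m$ and $l+1\ge18m$. Hence $e_l\ge2-n/(18m)$ by (\ref{three}). Both gains are then at least
$$m\Big(\frac{2n}5-4\Big)+\binom{m+1}2\Big(2-\frac n{18m}\Big)\ge m(m-3).$$
This is at least $9j$ once $j$ exceeds an absolute constant $j_0\geq 3$.

In the remaining cases $j\le j_0$ and $n<135j$, so $n_2\le n+9j$ is bounded. It suffices to see that $g$ is then bounded. The surface $X_1$ has $12-e_1\le9+n_2/2$ rays. Since $\Delta_2+2\partial_1$ is nef, we have $D_\nu^2\ge-2-n_2/2$, while $\sum D_\nu^2$ is determined by the number of rays. So there are finitely many possibilities for $X_1$. As $0\le\Delta_2.D_\nu\le n_2$, there are finitely many for the class of $I=\Delta_2+\partial_1$.
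\end{proof}

\section{Proof of the main theorem}\label{proof}

Put $F=k(x,y)$. A {\it system} is a non-zero finite-dimensional $k$-subspace $U$ of an $F$-vector space. Its {\it rank} is $q=\dim_FFU$. Choose a basis of $\bigwedge^qFU$ so that the determinants $[u_1,\dots,u_q]$, $u_l\in U$, are Laurent polynomials without common factor. The convex hull $P(U)$ of all their exponents is well defined up to translation.

Let $q\ge2$ and $0\ne u\in U$. Put $U'=U\cap Fu$, and let $U''$ be the image of $U$ in $FU/Fu$. By unique factorization, $P(U)$ contains a translate of $P(U')+P(U'')$. By induction and (\ref{pick}),
\begin{equation}\label{def}
\sharp P(U)\ge\dim U-(q-1).
\end{equation}
We call $U$ {\it split} if it has a hyperplane of rank $q-1$. If $q\geq 2$, this hyperplane has the same polygon as $U$. If $U$ is not split, neither is $U''$. We call $U$ {\it ruled} if $q=2$ and $U=k[\beta_1\Phi]u_1\oplus k[\beta_2\Phi]u_2$ for a unit segment $\Phi$ and integers $\beta_1,\beta_2\ge1$. In that case $P(U)$ is a segment with $\dim U-1$ lattice points.

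\begin{lemma}\label{trade}
Let $U$ be a system of rank $q$ which is not split, and put $B=P(U)$.
\begin{itemize}
\item[{\rm(i)}] There are polygons $M$ and $B^-$ with $M+B^-\subset B$, $\sharp M\ge q$ and $\sharp B^-\ge\dim U-9q$.
\item[{\rm(ii)}] If $q=2$, then $\psi(B)\ge\dim U-3$. Moreover $\sharp B\ge\dim U$ unless $U$ is ruled.
\end{itemize}
\end{lemma}

\begin{proof}
We first find $q=p+q_0$ and polygons with $B_0+B_1+\dots+B_p\subset B$ and
\begin{equation}\label{dec}
\sharp B_0\ge q_0+1,\quad\sharp B_l\ge2\ \ (l\ge1),\quad\dim U\le q_0+\lw(B_0)+\sum_{l\ge1}\sharp B_l.
\end{equation}
Here $q_0\ne1$, and $B_0$ is a point if $q_0=0$.

Take $\Phi$ computing $\lw(B)$ and a toric surface $X$ on which $B$ and $\Phi$ live. Let $\mathcal F$ be the double dual of the subsheaf of $FU$ generated by $U$. It is a vector bundle with determinant $\mathcal O(B)$, generated by $U$ outside a finite set. To prove (\ref{dec}) we may replace $U$ by $H^0(\mathcal F)$, which has the same polygon and is not split.

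If some $U'=U\cap Fu$ has dimension at least two, as always happens for $q=1$, we put $B_1=P(U')$ and apply induction to $U''$. Otherwise $H^0(\mathcal F(-\Phi))=0$, and restriction to a general fibre of the pencil $\Phi$ gives $\dim U\le q+\lw(B)$. We take $B_0=B$ and must check that $\sharp B\ge q+1$. By a dimension count, $q+1$ general elements of $U$ generate $\mathcal F$ outside a finite set. Suppose that their $q+1$ determinants were linearly dependent over $k$. After a change of basis, $q$ of these elements would have rank $q-1$. The $F$-linear form that kills them and takes the value $1$ on the last one maps $\mathcal F$ into $\mathcal O_X$, and hence $U$ onto $k$. So $U$ would be split. This proves (\ref{dec}).

(i) By Lemma \ref{psi} (iii), $B_1+B_2$ contains the sum of a unit segment and a polygon with at least $\max\{2,\sharp B_1+\sharp B_2-4\}$ lattice points. By repetition, if $p\ge1$, then $B_1+\dots+B_p$ contains the sum of $p-1$ unit segments and a polygon with at least $\sum_{l\geq 1}\sharp B_l-4p$ lattice points.

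Put $w=\lw(B_0)$. Then $B_0\supset M_0+R$ with $\sharp M_0\ge q_0+1$ and $\sharp R\ge w+1-8q_0$. Indeed, if $w\le8q_0$, take $M_0=B_0$. Otherwise take $M_0=q_0\Phi_0$, where $\Phi_0$ computes $w$, and note that $1+\frac38w^2-q_0(w+1)\ge w+1$. Adding the two decompositions proves (i).

(ii) If $p=0$, then $\dim U\le w+2$ and $\sharp B\ge3$. Fact \ref{fact} (i) gives $\sharp B\ge\max\{2w-1,w+2\}$, which proves both claims. If $p=2$, the first claim follows from Lemma \ref{psi}. If moreover $\sharp B<\dim U$, then (\ref{pick}) shows that $B=B_1+B_2$ is a segment of length $\beta=\dim U-2$, say horizontal. By Cramer's rule $U$ has rank two over $k(x)$. It generates a bundle $\mathcal O(\beta_1)\oplus\mathcal O(\beta_2)$ of degree $\beta$ on $\mathbb P^1$, and is the full space of its sections. As $U$ is not split, $\beta_1,\beta_2\ge1$.
\end{proof}

We return to the curve $C$. After toric blow-ups, which do not change $C$, we may assume that $\Delta$ lives on the ambient surface. Adjunction then identifies $H^0(K_C)$ with $k[I]$. We say that $(a,b)$ is {\it realized} if some line bundle $L$ on $C$ has $h^0(L)\ge a$ and $h^1(L)\ge b$.

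\begin{proposition}\label{key}
Let $(a,b)$ be a pair of positive integers which is realized but not admissible. Assume that $g\ge g_0$ or $\min\{a,b\}\le2$. Then $I=(2T)^\circ$ is exceptional, $a=b=\sharp T^\circ+1$, and either $\dim T^\circ\le1$ or $Q$ is reducible.
\end{proposition}

Choose subspaces $V\subset H^0(L)$ and $W\subset H^0(K_C-L)$ of dimensions $a$ and $b$, and let $\mu:V\times W\to k[I]$ be the multiplication. Note that $\mu(v,w)\ne0$ for non-zero $v$ and $w$. Let $j\le\min\{a,b\}$ be the rank of the matrix of $\mu$ over $F$. Its rows and columns make $V$ and $W$ into systems of rank $j$. Put $A=P(V)$ and $B=P(W)$.

Modulo $f$ the matrix has rank one, so its $j\times j$ minors are divisible by $f^{j-1}$. They therefore have the form
\begin{equation}\label{minor}
\det\mu(v_l,w_{l'})=f^{j-1}h\,[v_1,\dots,v_j]\,[w_1,\dots,w_j]
\end{equation}
for a fixed non-zero Laurent polynomial $h$. Put $H=\Newt(h)$, and translate $A$ so that $0\in H$. The left side lies in $k[jI]$, and $h_I\le h_\Delta-1$ on primitive vectors. Hence (\ref{deep}) and (\ref{def}) give
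\begin{equation}\label{start}
A+B+H\subset\Delta_j,\qquad\sharp A\ge a-j+1,\qquad\sharp B\ge b-j+1.
\end{equation}
In particular $(a,b)$ is admissible if $j=1$.

Choose a chain $W=W_0\supset\dots\supset W_t$ of successive hyperplanes such that $W_l$ has rank $j-l$ and $W_t$ is zero or not split.

\begin{lemma}\label{surround}
There are polygons $A_0=A+H$ and $A_l$, $1\le l\le\min\{t,j-1\}$, such that $A_l+B\subset\Delta_{j-l}$ and $A_{l-1}\subset A_l^\circ$. In particular $\sharp A_l\ge\sharp A+3l$.
\end{lemma}

\begin{proof}
Take $w_0\in W_{l-1}\setminus W_l$, and normalize the determinants of $W_l$ by $[\mathbf w]=[w_0,\mathbf w]$. The restriction of $\mu$ to $V\times W_l$ has rank $j-l$. Its minors of that size are $f^{j-l-1}p_l(\mathbf v)[\mathbf w]$, with Laurent polynomials $p_l(\mathbf v)$. Let $A_l$ be the convex hull of their exponents. As above, $A_l+B\subset\Delta_{j-l}$. Expansion along the column $w_0$ gives
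$$f\,p_{l-1}(\mathbf v)=\sum_s\pm\mu(v_s,w_0)\,p_l(\mathbf v\setminus v_s).$$
Hence $h_{A_{l-1}}\le h_{A_l}-1$ on primitive vectors.
\end{proof}

Of course the same holds with $V$ and $W$ exchanged. Proposition \ref{key} follows from the next two lemmas.

\begin{lemma}\label{high}
If $j\ge3$ and $g\ge g_0$, then $(a,b)$ is admissible.
\end{lemma}

\begin{proof}
Put $s=\lceil(j-1)/3\rceil$ if $j\ge4$, and $s=0$ if $j=3$. Then Lemma \ref{growth} applies to $i=j-s$. Put $n=n_i$.

Suppose that $j\ge4$ or that $W$ is not split. We claim that there are polygons $A^+$ and $B^-\subset B$ with
$$A^++B^-\subset\Delta_i,\qquad\sharp A^+\ge a,\qquad\sharp B^-\ge b-9j.$$
If $j\ge4$ and $t\ge s$, take $A^+=A_s$ and $B^-=B$. Otherwise $t\le s$. We then apply Lemma \ref{trade} (i) to $W_t$, translate so that $0\in M$, and take $A^+=A_t+M$. This polygon has at least $\sharp A+3t+(j-t-1)\ge a$ lattice points, which proves the claim. If $j=3$ and $W$ is split, we just put $B^-=B$. Define $A^-\subset A$ symmetrically.

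Take closures in $\Delta_i$. Suppose that the closures of $A^-$ and $B^-$ both have perimeter less than $2n/5$. Lemma \ref{ivt} with $\theta=2n/5$ gives divisors $D$ and $D'$. By Lemma \ref{growth}, $D+\partial_\Lambda$ and $D'+\partial_{\Lambda'}$ have at least $a$ and $b$ sections. Their sum is at most $I$, so we are done.

By symmetry we may now assume $|\widehat{B^-}|\ge2n/5$, so that $h^0(\widehat{B^-}+\partial_\Lambda)\ge b$. If $A^+$ is defined, then $A^++\widehat{B^-}\subset\Delta_i$, and we are done again.

It remains to treat the case where $j=3$, $W$ is split and $h^0(\widehat B+\partial_2)\ge b$. Put $G=\Delta_2\ominus B$ and $B'=\Delta_2\ominus G$. By Lemma \ref{surround}, $A\subset G^\circ$. Hence $\sharp G^\circ\ge a-2$ and $\sharp G\ge a$, while $\sharp B'\ge b-2$. Put
$$\xi=|G|-n_1,\qquad e=K_{X_G}^2=|G|-|G^\circ|\le9.$$
By Lemma \ref{max}, $B'$ gains $n_2-|G|+e_1=-\xi$ from $\partial_1$. So $G$ and $B'+\partial_1$ suffice if $\xi\le-2$. Next, $G^\circ+B\subset\Delta_3$, and hence $G^\circ+\widehat B\subset\Delta_3$. By (\ref{three}), $G^\circ$ gains at least $\xi-e+n_1+e_1\ge\xi-e+6$ from $\partial_1$. So $G^\circ+\partial_1$ and $\widehat B+\partial_2$ suffice if $\xi\ge e-4$. We may therefore assume $-1\le\xi\le e-5$. In particular $e\ge4$ and $|G|\ge99$.

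If $\dim G^\circ\le1$, then $G^\circ$ is a segment, say parallel to the horizontal unit segment $\Phi$. By Fact \ref{fact} (iii), $G$ meets only three rows, and the outer two contain at least $97$ lattice points. Thus $\sharp(G\ominus2\Phi)\ge\sharp G^\circ+2\ge a$, while $\sharp(B+2\Phi)\ge b$.

Suppose $\dim G^\circ=2$. Since $h^0(-K_{X_G})\ge e+1$, we have $G\supset G^\circ+Z$ for a polygon $Z$ with $\sharp Z\ge e+1\ge5$. By Fact \ref{fact} (ii), $Z\supset\Phi+Z'$ with $\sharp Z'\ge2$. If $e\ge6$, then $\psi(Z)\ge4$ by Fact \ref{fact} (i), and we can take $\sharp Z'\ge3$. Now $(G^\circ+\Phi)+(B'+Z')\subset\Delta_2$ and $\sharp(G^\circ+\Phi)\ge a$. If $e\ge6$, then $\sharp(B'+Z')\ge b$. Otherwise $\xi\le0$, and $B'+Z'$ has at least $b-1$ lattice points and gains at least $2-\xi>0$ from $\partial_1$.
\end{proof}

\begin{lemma}\label{two}
If $j=2$, the conclusion of Proposition \ref{key} holds in every genus.
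\end{lemma}

\begin{proof}
Enlarge $(A,B)$ to a pair $(A^*,B^*)$ which is maximal in $\Delta_2$. Let $\alpha=|A^*|+e_1$ and $\beta=|B^*|+e_1$ be the gains of $A^*$ and $B^*$ from $\partial_1$. Then $\alpha+\beta=n_2+2e_1\ge6$. We have $X_1\ne\mathbb P^2$, since otherwise $\partial_1$ would contain a sum of two unit segments and $(a,b)$ would be admissible.

Let $\Phi$ live on $X_1$ and compute $\lw(B^*)$. Then $\sharp(A^*+\Phi)\ge a$. The divisor $B^*+\partial_1-\Phi$ has positive degree on $\Phi$, so its $h^2$ vanishes, and its Euler characteristic is $\psi(B^*)+\beta-3$. As $(a,b)$ is not admissible, Lemma \ref{psi} (ii) gives
\begin{equation}\label{fail}
\psi(B)+\beta-3<b,\quad\text{and symmetrically}\quad\psi(A)+\alpha-3<a.
\end{equation}
Up to symmetry there are four cases.

\medskip\noindent
(1) {\it $W$ is neither split nor ruled.} By Lemma \ref{trade} (ii) and (\ref{fail}), $\sharp B\ge b$ and $\beta\le5$. Then $\alpha\ge1$, and the divisors $A^*+\partial_1$ and $B^*$ show that $(a,b)$ is admissible, a contradiction.

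\medskip\noindent
(2) {\it $W$ is ruled and $V$ is split.} Let the direction $\Phi$ of $W$ be horizontal. Lemma \ref{surround}, applied to $V$, gives $B_1$ with $A+B_1\subset I$ and $B\subset B_1^\circ$. By construction, $B_1$ is the convex hull of the exponents in the image of $W$ under an $F$-linear form. Since $W$ is ruled, the top and bottom rows of $B_1$ each contain a unit segment. Hence $\sharp(B_1\ominus\Phi)\ge(b-2)+2$, while $\sharp(A+\Phi)\ge a$. This is again a contradiction.

\medskip\noindent
(3) {\it $V$ and $W$ are ruled.} Here $a,b\ge4$. If the directions $\Phi$ and $\Phi'$ differ, then $A+B$ is, up to translation, the sum of $(a-3)\Phi+\Phi'$ and $(b-3)\Phi'+\Phi$. These have at least $a$ and $b$ lattice points. So we may assume that $A+B$ lies in row $0$, where it has $a+b-3$ lattice points. By (\ref{fail}), $\alpha=\beta=3$. Thus equality holds in (\ref{three}) for $i=1$, so $I=(2T)^\circ$ is exceptional and $\Delta_2=2T^\circ$.

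Write $V=\bigoplus k[\alpha_l\Phi]v_l$ and $W=\bigoplus k[\beta_l\Phi]w_l$ with $0\in\Phi$, and put $\gamma_{ll'}=\mu(v_l,w_{l'})$. Then $\Newt(\gamma_{ll'})+(\alpha_l+\beta_{l'})\Phi\subset I$. By (\ref{minor}), one of $\gamma_{11}\gamma_{22}$ and $\gamma_{12}\gamma_{21}$ has a term higher than the top of $I$. Both of its factors then have terms above row $0$. Hence $I$ has a row above row $0$ with at least $(a+b-2)/2$ lattice points, and likewise one below. If $a<b$, this gives $\sharp(I\ominus(a-1)\Phi)\ge b$, which is impossible. By symmetry, $a=b$.

Put $r=\sharp T^\circ$. Since $(r,r)$ is admissible, $a\ge r+1$. So $T^\circ$ contains a real horizontal segment of length $a-2\ge r-1$. If $\dim T^\circ=2$, then $(r-1)\,\Phi.T^\circ\le(T^\circ)^2<2r-2$, so $T^\circ$ meets only two rows. Its horizontal chords then have length at most $r-2$, a contradiction. Thus $T^\circ$ is a segment and $a=r+1$.

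\medskip\noindent
(4) {\it $V$ and $W$ are split.} Write $V=kv_0\oplus V_1$ and $W=kw_0\oplus W_1$ with $V_1,W_1$ of rank one. There are Laurent polynomials $c,\sigma,\sigma',\gamma$ such that, for $v\in V_1$ and $w\in W_1$,
$$\mu(v,w)=c[v][w],\quad\mu(v_0,w)=\sigma[w],\quad\mu(v,w_0)=\sigma'[v],\quad\mu(v_0,w_0)=\gamma.$$
Then (\ref{minor}) reads
\begin{equation}\label{det}
c\gamma-\sigma\sigma'=fh.
\end{equation}
Put $\Gamma=\Newt(\sigma)$, $\Gamma'=\Newt(\sigma')$ and $Z=I\ominus(A+B)$. The polygon $Z$ contains $\Newt(c)$ and $H$. The polygons of Lemma \ref{surround} are
$$A_1=\conv\big(\Gamma\cup(A+\Newt(c))\big),\qquad B_1=\conv\big(\Gamma'\cup(B+\Newt(c))\big).$$
They satisfy $A\subset A_1^\circ$, $B\subset B_1^\circ$, $A_1+B\subset I$ and $A+B_1\subset I$. By (\ref{det}) also $A_1+B_1\subset\Delta+Z$.

The pair $(\sharp A+1,\sharp B+1)$ is not admissible. In particular $Z$ contains no sum of two unit segments. It suffices to show that $I=(2T)^\circ$, with $\sharp A,\sharp B\le\sharp T^\circ$ and with $\dim T^\circ\le1$ or $Q$ reducible. Indeed, $T+T^\circ\subset I$ then forces $a=b=\sharp T^\circ+1$.

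If $Z=\{0\}$, then $c$ and $h$ are constants, so $\Gamma+\Gamma'=\Delta$. It follows that $A\subset\Gamma^\circ$ and $B\subset\Gamma'^\circ$. Points $z,z'$ as in Lemma \ref{arcs} could be added to $A$ and $B$. So $\Gamma$ and $\Gamma'$ are translates of a triangle $T$ with primitive edges, and $Q$ is reducible by (\ref{det}).

From now on $Z$ contains $\Phi=\conv\{0,m\}$, and we may take $m=(1,0)$. Put $\overline A=I\ominus B$. Since $\sharp(B+\Phi)>\sharp B$, we have $\overline A\ominus\Phi=A$. We make two observations.

First, let $z\in I\ominus B$ and $z'\in I\ominus A$ be lattice points in rows that miss $A$ and $B$ respectively. Then
\begin{equation}\label{nosum}
z+z'\notin I\quad\text{and}\quad z+z'-m\notin I.
\end{equation}
Otherwise we could use the sets $A\cup\{z\}$ and $B\cup\{z'\}$, or the sets $(A+m)\cup\{z\}$ and $B\cup\{z'-m\}$.

Second, for a row $y$ meeting a polygon $P$, let $\lambda_P(y)$ be the left end of the intersection rounded up, and $\rho_P(y)$ its right end rounded down. For rows $y$ meeting $A$ and $y'$ meeting $B$, we claim that
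\begin{equation}\label{tight}
\lambda_I(y+y')=\lambda_A(y)+\lambda_B(y'),\qquad\rho_I(y+y')=\rho_A(y)+\rho_B(y')+1.
\end{equation}
In the second formula, $\ge$ holds because $A+B+\Phi\subset I$. If the inequality were strict, we could add the points $(\rho_A(y)+1,y)\in A+\Phi$ and $(\rho_B(y')+1,y')\in B+\Phi$ to $A$ and $B$. The first formula is the mirror image, with $A+m$ in place of $A$.

\smallskip\noindent
(4a) {\it $A$ and $B$ each meet at least two rows.} Translate so that row $0$ is the top row of $A$ and the bottom row of $B$. By (\ref{tight}), $\lambda_I(1)+\lambda_I(-1)=2\lambda_I(0)$, and similarly for $\rho_I$. The polygon $\overline A$ contains $A+\Phi$ and $A_1$. So by Fact \ref{fact} (iii) it contains a lattice point $z=(p,1)$. Likewise $I\ominus A$ contains a lattice point $z'=(p',-1)$. Then
\begin{align*}
\lambda_I(1)&\le p+\lambda_B(0),&\lambda_I(-1)&\le p'+\lambda_A(0),\\
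\rho_I(1)&\ge p+\rho_B(0),&\rho_I(-1)&\ge p'+\rho_A(0).
\end{align*}
Adding gives $\lambda_I(0)\le p+p'\le\rho_I(0)+1$, which contradicts (\ref{nosum}).

\smallskip\noindent
(4b) {\it $A$ or $B$ is a point}, say $A$. Then $Z$ has an interior lattice point, so $Z\cong\Upsilon$. The three segments from its centre to its vertices have their sum in a translate of $2Z$. One of them, $\Phi'$, therefore satisfies $\Phi'.(B+Z)\le\frac23B.Z+2$. By (\ref{pick}) and (\ref{rows}), $\sharp((B+Z)\ominus\Phi')\ge\sharp B+\frac13B.Z$. Hence $B.Z=0$. So $B$ is a point and $I\cong\Upsilon=(2\Upsilon)^\circ$.

\smallskip\noindent
(4c) {\it Neither is a point, and one of them, say $A$, lies in a row.} Let $A=[0,r-1]\times\{0\}$ with $r\ge2$. Since $\overline A\ominus\Phi=A$, the lattice points of $\overline A$ in row $0$ are those of $A+\Phi$, and every other row contains at most one. In particular $Z=\Phi$.

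Suppose that $A_1$ reaches above row $1$. By Fact \ref{fact} (iii), it has an interior lattice point $z$ in row $1$. Let $z'$ be a lowest lattice point of $B_1$. Then $z+z'$ is interior to $\Delta+\Phi$, so the segment from $z+z'-m$ to $z+z'$ meets the interior of $\Delta$. Its row lies between the row of $z'$ and the bottom row of $B$, and in both of these $I$ contains a translate of $A$. Hence its row contains a lattice point of $I$. By convexity one end of the segment lies in $I$, contrary to (\ref{nosum}). The same argument applies below row $-1$.

Thus $A_1$ has exactly two lattice points outside row $0$, say $z_\pm=(p_\pm,\pm1)$. Since $(0,0)$ is interior to $A_1$ and $(-1,0)\notin A_1$, we have $p_++p_-=-1$. If $B$ met two rows $y$ and $y+1$, then (\ref{tight}) and $B+z_\pm\subset I$ would give
$$\lambda_B(y+1)\le\lambda_B(y)+p_+,\qquad\lambda_B(y)\le\lambda_B(y+1)+p_-,$$
which is absurd. So $B$ is a horizontal segment too, and $B_1$ meets just three rows.

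As $c$ and $h$ involve only $x$, (\ref{det}) shows that $\Delta$ has the same height as $\Gamma+\Gamma'$, which is at most four. So the lattice points of $I$ are those of $A+B+\Phi$ and $z_\pm+B$. By symmetry the outer rows also have $\sharp A$ points, so $\sharp B=r$. Therefore $I$ is a translate of $T+T^\circ=(2T)^\circ$, where $T=\conv\{z_+,z_-,(r,0)\}$ and $T^\circ=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)}]
We first note that, for $b\geq 1$, the pair $(r+1,b)$ is realized if and only if $d_r(C)\le g+r-b$. Indeed, if $L$ realizes it, we add or subtract points until the degree is $g+r-b$. Adding points preserves $h^0\ge r+1$, subtracting points preserves $h^1\ge b$, and in this degree the two conditions are equivalent. The converse follows from Riemann--Roch, as does the bound $d_r(C)\leq g+r$.

Next, let $V$ and $W$ be non-zero spaces of rational functions on $C$ with $VW\subset k[I]$. The line bundle generated by $V$ realizes $(\dim V,\dim W)$. Taking $V=k[A]$ and $W=k[B]$, we see that admissible pairs are realized. Hence $d_r(C)\le\delta_r(I)$ in all cases. Under the hypothesis of (i), Proposition \ref{key} gives the opposite inequality.
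\end{proof}

\section{The case where $I$ is exceptional}\label{exc}

Let $I=(2T)^\circ$ and $r=\sharp T^\circ\ge1$. Pick's formula gives $T^2=2r+1$ and $g=4r$. Each $(-1)$-curve on $X_T$ has degree two on $2T$, and hence degree one on $I$. Therefore $X_I=X_T$, and $2T=I+\partial$ is the push-forward of $\Delta$ to this surface. So $T$ is determined by $I$, and $\Delta\subset2T$. The six boundary lattice points of $2T$ correspond to the products $m_lm_{l'}$. This justifies the definition of $Q$, and $Q\ne0$ because $\Delta\ne I$.

\begin{lemma}\label{nonadm}
The pair $(r+1,r+1)$ is not admissible, and $\delta_r(I)=g$.
\end{lemma}

\begin{proof}
Put $n=2r+1$. Let $\ell_1,\ell_2,\ell_3$ be the affine functions giving the lattice distances from the edges of $T$, so that $\sum\ell_s=n$. Suppose $A+B\subset I$. Then $\min_A\ell_s+\min_B\ell_s\ge1$ for each $s$, so we may assume $\sum_s\min_A\ell_s\ge2$. After subtracting suitable integers from the $\ell_s$, they are non-negative on $A$ and have sum $n-2$.

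The edges of $T$ span a sublattice of index $n$, and each $\ell_s$ maps its cosets bijectively onto $\Z/n\Z$. On a given coset, the least non-negative residues of the $\ell_s$ have sum $n-2$ or $2n-2$. In the first case the coset has exactly one point with all $\ell_s\ge0$, and in the second case it has none. The average of this sum over the cosets is $3(n-1)/2$, so the first case occurs exactly $r$ times. Hence $\sharp A\le r$.

Finally, $(r+1,r)$ is admissible because $T+T^\circ\subset I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)}]
By Lemma \ref{nonadm}, $d_r(C)\le g$. By Proposition \ref{key}, the pair $(r+1,r+2)$ is not realized, and $(r+1,r+1)$ is realized only if $\dim T^\circ\le1$ or $Q$ is reducible. It remains to realize $(r+1,r+1)$ in these two cases.

Suppose that $f=c\gamma-\sigma\sigma'$, where $c\neq 0$, $\gamma\in k[I]$, $c\,k[T^\circ]\subset k[T]$, and $\sigma,\sigma'\in k[T]\setminus c\,k[T^\circ]$. Put
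$$V=k\sigma\oplus c\,k[T^\circ],\qquad W=k\,\sigma'/c\oplus k[T^\circ].$$
No non-zero element of $k[T]$ is divisible by $f$, so these spaces have dimension $r+1$ on $C$. Since $\sigma\sigma'/c=\gamma$ on $C$, we have $VW\subset k[I]$. Thus $(r+1,r+1)$ is realized.

If $Q$ is reducible, $f$ has such an expression with $c=1$.

Let $T^\circ$ be a segment. By Fact \ref{fact} (iii) we may assume that $T=\conv\{(0,1),(-1,-1),(r,0)\}$. Let $c$, $\gamma$ and $\sigma,\sigma'$ range over $k+kx$, $k[I]$ and $k[T]$. The polynomials $c\gamma-\sigma\sigma'$ form an irreducible constructible subset of $k[2T]$. It contains the hypersurface on which $Q$ is reducible. It also contains $x\cdot x^{2r-1}-m_1m_2=m_3^2-m_1m_2$, so it is dense. For a general member, $\sigma$ and $\sigma'$ involve $m_1=y$, and hence do not lie in $c\,k[T^\circ]$. So the general curve in the linear system of $2T$ on $X_T$ has a $g^r_{g-1}$. The image of $C$ on $X_T$ belongs to this system and has arithmetic genus $g$, so it is isomorphic to $C$. By semicontinuity and the properness of the relative Jacobian, $C$ has a $g^r_{g-1}$ as well.
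\end{proof}

\section{Application}\label{app}

\begin{proof}[Proof of Corollary \ref{const}]
On the ambient surface $S$, the lattice points of $I$ index the monomial sections of $K_S+C$. So $I$ depends only on the linear system, and the first claim follows from Theorem \ref{main}.

For the second claim, take $Q$ to be a general quadratic form or a general product of two linear forms. Put $f=Q(m_1,m_2,m_3)+\gamma$ with $\gamma\in k[I]$ general. The zero locus of $f$ on $X_T$ meets the boundary transversally. It is smooth on the torus because $I$ contains a copy of $\Sigma$, and it is connected because $2T$ is nef and big. By Theorem \ref{main} (ii), $d_{g/4}$ equals $g$ for the first choice of $Q$ and $g-1$ for the second.
\end{proof}

For an explicit series of examples, take $T=\conv\{(1,0),(d-1,1),(0,d-1)\}$, for which $T^\circ\cong(d-3)\Sigma$. The curves above are then
$$Q(x,\,x^{d-1}y,\,y^{d-1})+\gamma=0,\qquad\gamma\in k[(2T)^\circ],$$
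of genus $g=2(d-1)(d-2)$. For large $d$, such a curve carries a $g^{g/4}_{g-1}$ exactly when the conic $Q=0$ is singular. All other terms of its gonality sequence are independent of $Q$ and $\gamma$.

Finally, we compare Theorem \ref{main} with Theorem \ref{noether}. For a plane curve of degree $d$ we have $I\cong(d-3)\Sigma$. If $l$ is minimal such that $A$ lies in a translate of $l\Sigma$, and $l\le d-3$, then $I\ominus A\cong(d-3-l)\Sigma$. The best choice for $\sharp A\ge r+1$ is the integer $l$ of Theorem \ref{noether}, and
$$\delta_r(I)=\binom{d-1}2+r-\binom{d-1-l}2=ld-\frac{l(l+3)}2+r.$$
So for the projective plane our formula is Noether's.

\end{document}
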